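# Exact effects of tensor spin polarization on the chiral and deconfinement transitions with all Landau levels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the Polyakov–Nambu–Jona-Lasinio (PNJL) model indicates that tensor spin polarization (TSP) raises the chiral transition temperature $T_c$ in a magnetic field. We prove this in mean-field theory with all Landau levels. In the chiral limit at $\mu=0$, $T_c$ increases strictly with the tensor coupling $G_t$ at every field, whatever the order of the transition. Chiral symmetry is broken exactly when an explicit $2\times2$ matrix has a negative eigenvalue. For any current mass the tensor and scalar condensates obey $0<\xi<(G_t/G_s)\sigma$, so the known lowest-Landau-level relation is an upper bound. At $\mu\neq0$ the phase boundary moves outward except at the zeros of one explicit function, where TSP changes sign. We also obtain closed formulas for the effect of TSP on the anisotropic pressure.

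## I. INTRODUCTION

Magnetic fields of hadronic strength arise in noncentral heavy-ion collisions and possibly inside magnetars. They catalyze chiral symmetry breaking, shift the QCD transitions and make the pressure anisotropic [1–3].

A field also allows a condensate $\xi\propto\langle\bar\psi\Sigma^3\psi\rangle$, called TSP. Ferrer, de la Incera, Portillo and Quiroz [4] solved a one-flavor model with scalar and tensor couplings $G_s,G_t$ in the lowest Landau level (LLL). They found $\xi/\sigma=G_t/G_s$ and a $T_c$ governed by $G_s+G_t$. Later studies beyond the LLL have been mainly numerical [5–8].

Bao and Feng [9] added the Polyakov loop. At $eB=0.2$ and $0.4\ \mathrm{GeV}^2$ with $G_t=G_s/2$, they found that TSP raises the chiral transition temperature and moves the critical end point (CEP). It barely affected deconfinement, and it changed the pressure appreciably only in the chirally broken phase.

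Some related analytic facts are known. At $\xi=0$ only the LLL contributes to the tensor polarization [10,11]. Chao and Liu [12] noted that higher levels enter the vacuum tensor gap equation with a negative sign, and argued against solutions with $\xi>M$. On the lattice the LLL overestimates the polarization [13]. Without the tensor channel or the Polyakov loop, the chiral-limit transition at $\mu=0$ is found to be of second order [14].

Here we determine the effect of TSP on the global minimum, with all Landau levels and the Polyakov loop, for every $B>0$ and $0<G_t\le G_s$. The main tool is a comparison between the Landau sum and its zero-field integral at each proper time. Section II defines the model. Section III treats the condensates, the phase diagram and the pressure. Section IV summarizes the results and their limits.

## II. THE TWO-FLAVOR PNJL MODEL WITH TSP

The Lagrangian is

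$$
\mathcal L=\bar\psi(i\gamma^\nu D_\nu-m_0+\mu\gamma^0)\psi+G_s[(\bar\psi\psi)^2+(\bar\psi i\gamma^5\psi)^2]+G_t[(\bar\psi\Sigma^3\tau_3\psi)^2+(\bar\psi i\gamma^5\Sigma^3\tau_3\psi)^2]-\mathcal U. \tag{1}
$$

Reference [9] omits $\tau_3$ but assigns the LLL mass $M+\xi$ to both flavors. The $u$ and $d$ quarks have opposite spins in the LLL, so that spectrum belongs to the $\tau_3$ channel [5]. We keep the spectrum of Ref. [9] and, as there, consider homogeneous $\sigma=M-m_0$ and $\xi$.

Let $b_f=|q_fB|$, so that $b_u+b_d=eB$. Put $u_n=\sqrt{M^2+2nb_f}$ and $\kappa=3/4\pi^2$. The thermodynamic potential is

$$
\Omega=\frac{\sigma^2}{4G_s}+\frac{\xi^2}{4G_t}+\mathcal U+\Omega_q,\qquad
\Omega_q=eB\,F(M+\xi)+\sum_fb_f\sum_{n\ge1}[F(u_n+\xi)+F(u_n-\xi)], \tag{2}
$$

$$
F(\lambda)=-\kappa\int_{-\infty}^\infty dp\Big[\sum_{i=0}^3c_i\sqrt{E^2+i\Lambda^2}+\frac T3\ln(Z_-Z_+)\Big],\qquad E^2=p^2+\lambda^2. \tag{3}
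$$

Here $c_i=(1,-3,3,-1)$ and

$$
Z_-=1+3\Phi e^{-(E-\mu)/T}+3\bar\Phi e^{-2(E-\mu)/T}+e^{-3(E-\mu)/T}.
$$

$Z_+$ follows from $\mu\to-\mu$, $\Phi\leftrightarrow\bar\Phi$. The Polyakov potential [15] is

$$
\frac{\mathcal U}{T^4}=-\frac{a(T)}2\bar\Phi\Phi+b_3\Big(\frac{T_0}T\Big)^3\ln[1-6\bar\Phi\Phi+4(\Phi^3+\bar\Phi^3)-3(\bar\Phi\Phi)^2],\qquad b_3<0.
$$

Reference [9] takes $G_s=3.44\ \mathrm{GeV}^{-2}$ and $\Lambda=1127$ MeV. By $G_t=0$ we mean the model with $\xi\equiv0$. We write

$$
x=M+\xi,\qquad y=M-\xi,\qquad J(\lambda)=-\frac{F'(\lambda)}{\kappa\lambda}. \tag{4}
$$

*Regularization.* Equation (15) of Ref. [9] adds the Pauli–Villars masses to $M^2$ instead of $E^2$. As printed, its LLL integrand has the tail $\xi\sum_ic_i\sqrt{M^2+i\Lambda^2}/|p|$, which diverges logarithmically for $\xi\ne0$. We therefore add them to $E^2$, following Mao [16]. This is finite and preserves $(M,\xi)\to(-M,-\xi)$. The two prescriptions agree at $\xi=0$.

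*Equilibrium.* At $\mu=0$ we have $\Phi=\bar\Phi=(1+2\cos\phi)/3$, and equilibrium is the global minimum of $\Omega$. It has $0<\phi<\pi$, because $\mathcal U$ diverges at both ends. It also has $\Phi\ge0$, because replacing a negative $\Phi$ by $|\Phi|$ lowers both $\mathcal U$ and $\Omega_q$.

At $\mu\ne0$ the stationary point in $(\Phi,\bar\Phi)$ is a saddle. There we assume that $\Phi,\bar\Phi\ge0$ follow a bounded, smooth, nondegenerate stationary branch as functions of $(M,\xi,T,\mu)$, and we minimize over $(M,\xi)$. The NJL model is the case in which $\Phi=\bar\Phi=1$ is frozen and $\mathcal U$ is dropped. It needs no such assumption.

*Pressure.* We use $P_\parallel=-\Omega$ and $P_\parallel-P_\perp=B\,\partial_BP_\parallel$ at fixed couplings [3]. The symbol $\delta$ denotes the change from $G_t=0$ to $G_t$. With the vacuum subtraction of Ref. [9], the vacuum value of $\delta P$ must be subtracted from our formulas.

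*Proper-time form.* At $\mu=0$, expand the logarithms in Eq. (3) and use

$$
\int dp\,e^{-aE}=\frac a2\int_0^\infty\frac{ds}{s^2}e^{-s\lambda^2-a^2/4s}.
$$

This gives

$$
F(\lambda)=\frac\kappa2\int_0^\infty\frac{ds}{s^2}\,w(s)\,e^{-s\lambda^2},\qquad
w=R-1+\frac{\vartheta(0)+2\vartheta(\phi)}3, \tag{5}
$$

where $R=(1-e^{-s\Lambda^2})^3$. With $q=e^{-1/4T^2s}$, Jacobi's product formula gives

$$
\vartheta(\phi)=1+2\sum_{k\ge1}(-1)^kq^{k^2}\cos k\phi=\prod_{k\ge1}(1-q^{2k})(1-2q^{2k-1}\cos\phi+q^{4k-2}). \tag{6}
$$

The weight $w$ is $O(s^3)$ at small $s$ and decays exponentially at large $s$. We may therefore differentiate under the integral.

**Lemma 1.** For $0<T\le0.3\Lambda$, $w(s)>0$. Moreover $\partial_\phi w>0$ for $0<\phi<\pi$.

*Proof.* The product (6) shows that $\vartheta$ increases with $\phi$ and that $\vartheta(0)$ decreases with $T$. It remains to show $\vartheta(0)>1-R$ at $T=0.3\Lambda$. Put $t=s\Lambda^2$, so that $q=e^{-25/9t}$.

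For $t\le2$ use $\vartheta(0)\ge1-2q$. The logarithmic derivative of $R/q$ is $3/(e^t-1)-25/9t^2$. It is negative because $e^t-1\ge t+t^2/2+t^3/6>1.3t^2$. Since $R/q>2.5$ at $t=2$, we get $R>2q$.

For $t\ge2$, Poisson summation gives $\vartheta(0)\ge1.2\sqrt{\pi t}\,e^{-0.09\pi^2t}>3e^{-t}\ge1-R$. ∎

For the above parameters $0.3\Lambda=338$ MeV, which exceeds all temperatures studied in Ref. [9]. **All statements at $\mu=0$ below assume $0<T\le0.3\Lambda$.** In this range $F$ decreases with $|\lambda|$ and $J>0$.

## III. ANALYTICAL RESULTS

### A. Tensor spin polarization and chiral condensation

At $\mu=0$, Eqs. (2) and (5) give

$$
\Omega_q=\frac\kappa2\sum_fb_f\int_0^\infty\frac{ds}{s^2}\,w(s)\,K(\sqrt sM,\sqrt s\,\xi;\,2b_fs), \tag{7}
$$

$$
K(M,\xi;\tau)=e^{-x^2}+H,\qquad H=2e^{-\rho}\sum_{n\ge1}e^{-n\tau}\cosh\big(2\xi\sqrt{M^2+n\tau}\big),\qquad\rho=M^2+\xi^2.
$$

The term $H$ collects the higher Landau levels. Since $w>0$, every inequality for $K$ carries over to $\Omega_q$. Let $K^{(2)}$ be the second-order Taylor polynomial of $K$ at $M=\xi=0$.

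**Lemma 2.** For $\tau>0$, $M>0$ and $0\le\xi\le M$:

(a) $(\partial_M-\partial_\xi)H<0$;

(b) $\partial_\xi H>0$ if $\xi>0$;

(c) $K>K^{(2)}$.

*Proof.* (a) Put $\chi(v)=\cosh2\sqrt v$ and $v=\xi^2(M^2+n\tau)$. Then

$$
(\partial_M-\partial_\xi)(e^{-\rho}\chi)=-2e^{-\rho}\big[y\chi+\xi(n\tau+My)\chi'\big]<0.
$$

For (b) and (c), let $X$ be an exponential random variable of mean one and put $W=\tau\lceil X/\tau\rceil\ge X$. Then $W=n\tau$ with probability $e^{-n\tau}/N$, where $N=1/(e^\tau-1)$. Hence

$$
H=2N\langle h(W)\rangle,\qquad h(W)=e^{-\rho}\cosh\big(2\xi\sqrt{M^2+W}\big).
$$

The substitution $u=\sqrt{M^2+X}$ evaluates the corresponding zero-field average:

$$
h_0\equiv\langle h(X)\rangle=\int_M^\infty du\,u\big[e^{-(u+\xi)^2}+e^{-(u-\xi)^2}\big]=\frac{e^{-x^2}+e^{-y^2}}2+\xi\int_y^xe^{-v^2}dv. \tag{8}
$$

(b) With $u=\sqrt{M^2+W}$, we have $\partial_\xi h=2e^{-\rho}(u\sinh2\xi u-\xi\cosh2\xi u)$. This increases with $u$ for $u\ge\xi$. Since $W\ge X$,

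$$
\partial_\xi H\ge2N\partial_\xi h_0=2N\Big[M(e^{-y^2}-e^{-x^2})+\int_y^xe^{-v^2}dv\Big]>0.
$$

(c) Put $d=\langle W\rangle-1=\tau(N+1)-1>0$. Then

$$
K^{(2)}=1-x^2+2N(1-xy+2\xi^2d).
$$

The power series of $\cosh$ shows that $h(W)-2\xi^2e^{-\rho}W$ is nondecreasing in $W$. Hence $\langle h(W)\rangle\ge h_0+2\xi^2e^{-\rho}d$, and

$$
K-K^{(2)}\ge(e^{-x^2}-1+x^2)+2N(h_0-1+xy)-4Nd\,\xi^2(1-e^{-\rho}). \tag{9}
$$

The middle term is nonnegative. Indeed, at $y=0$ we have $h_0-1=\frac12\int_0^x(x-2v)e^{-v^2}dv\ge0$. At fixed $x$, with $\xi=(x-y)/2$,

$$
\partial_yh_0=-ye^{-y^2}-\frac12\int_y^xe^{-v^2}dv-\frac{x-y}2e^{-y^2}\ge-x.
$$

For the last term, put $z=\tau/2$. Then $2Nd=1-\coth z+z/\sinh^2z<1$. Because $2\xi\le x$ and $\rho\le x^2$, the last term is at least $-\frac12x^2(1-e^{-x^2})$. The first term outweighs it, since $e^{-v}-1+v>\frac v2(1-e^{-v})$ is equivalent to $v/2>\tanh(v/2)$. ∎

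**Theorem 1.** Let $\mu=0$, $B>0$, $m_0\ge0$ and $0<G_t\le G_s$, and fix $\Phi$. A global minimum of $\Omega$ over $(M,\xi)$ can be the origin only if $m_0=0$. Every other global minimum satisfies, up to an overall sign when $m_0=0$,

$$
0<\xi<\frac{G_t}{G_s}\,\sigma,\qquad \xi<2G_t\kappa\,eB\,xJ(x),\qquad M+\xi>M_0. \tag{10}
$$

Here $M_0$ is the quark mass of the $G_t=0$ model at the same $T$, $B$ and $\Phi$. In particular, Eq. (10) holds in the full PNJL model at its equilibrium $\Phi$.

*Proof.* The higher levels depend only on $|M|$ and $|\xi|$. Replacing $(M,\xi)$ by $(|M|,|\xi|)$ therefore never raises $\Omega$. It lowers $\Omega$ if $M\xi<0$ or $Mm_0<0$. So take $M,\xi\ge0$.

Suppose $\xi>M$, and exchange the two. The quadratic terms of Eq. (2) change by

$$
-(\xi^2-M^2)\Big(\frac1{4G_t}-\frac1{4G_s}\Big)-\frac{m_0(\xi-M)}{2G_s}\le0.
$$

The LLL term is unchanged. $H$ decreases strictly, because $\xi^2(M^2+n\tau)$ becomes $M^2(\xi^2+n\tau)$. Hence every minimum has $0\le\xi\le M$. The origin is stationary only if $m_0=0$, so assume $M>0$.

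The gap equations are $\sigma/2G_s=-\partial_M\Omega_q$ and $\xi/2G_t=-\partial_\xi\Omega_q$. At $\xi=0$,

$$
\partial_\xi\Omega_q=-\kappa\,eB\,MJ(M), \tag{11}
$$

which is nonzero. Thus $\xi>0$. The LLL cancels in the difference of the gap equations, so Lemma 2(a) gives $\sigma/G_s>\xi/G_t$. Lemma 2(b) gives the second bound.

For the last bound, put $S(M,\xi)=-M^{-1}\partial_M\Omega_q$. We show $S(M,\xi)>S(x,0)$ level by level. The LLL contributes $2s(x/M)e^{-sx^2}>2se^{-sx^2}$. With $r=\xi/u_n\le1$, level $n$ contributes

$$
2s\big[(1+r)e^{-s(u_n+\xi)^2}+(1-r)e^{-s(u_n-\xi)^2}\big]\ge4se^{-s(u_n^2+3\xi^2)}\ge4se^{-s(x^2+2nb_f)}.
$$

The first step is Jensen's inequality and the second uses $\xi\le M$. The scalar gap equation now gives

$$
1-\frac{m_0}x\ge1-\frac{m_0}M=2G_sS(M,\xi)>2G_sS(x,0).
$$

The function $1-m_0/x-2G_sS(x,0)$ is strictly increasing in $x$. Its positive zero is $M_0$, and $M_0=0$ if there is none. Hence $x>M_0$. ∎

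The second bound can be made explicit. For $\Phi\ge0$ the thermal part of $J$ is negative. Using $\lambda e^{-s\lambda^2}\le(2es)^{-1/2}$, with $e$ here Euler's number,

$$
\lambda J(\lambda)\le\int_0^\infty\frac{ds}{s}\frac{R}{\sqrt{2es}}=\sqrt{\frac{2\pi}e}\,(3-3\sqrt2+\sqrt3)\Lambda<\frac34\Lambda. \tag{12}
$$

So $\xi<\frac32G_t\kappa\Lambda\,eB$. Unlike the LLL result, this vanishes with the field.

The next result includes the response of the Polyakov loop.

**Proposition 1.** Let $\mu=0$, $B>0$ and $m_0\ge0$. Suppose the $G_t=0$ model has a unique nondegenerate minimum with $M>0$, at which $\partial_M[MJ(M)]\ge0$. Then $dM/dG_t>0$ and $d\Phi/dG_t<0$ at $G_t=0$.

*Proof.* By Eq. (11), eliminating $\xi$ adds $-G_t\Pi^2+O(G_t^2)$ to the potential, where $\Pi=\kappa\,eB\,MJ(M)>0$. Hence $d(M,\phi)/dG_t=\mathsf H^{-1}\nabla\Pi^2$, with $\mathsf H$ the Hessian in $(M,\phi)$. Lemma 1 gives $\mathsf H_{M\phi}<0$ and $\partial_\phi\Pi>0$. A positive definite $2\times2$ matrix with negative off-diagonal entries has an inverse with positive entries. So $M$ and $\phi$ both increase, and $\Phi$ decreases. ∎

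The condition holds for small $M$, because $J(0)>0$. There TSP delays both chiral restoration and deconfinement. The condition must fail at some larger masses, because $MJ(M)\to0$. At frozen $\Phi$ and small $G_t$, TSP then lowers $M$ while still raising $M+\xi$.

At weak fields we can treat any $\mu$ and $T>0$. The Euler–Maclaurin formula applied to Eq. (2) gives

$$
\Omega_q=2\int_M^\infty du\,u\,[F(u+\xi)+F(u-\xi)]+\frac{eB}2[F(x)-F(y)]+O(B^2),
$$

with a remainder even in both $B$ and $\xi$. Expanding about a unique nondegenerate zero-field equilibrium with $\xi=0$, we find

$$
\xi=\frac{\kappa\,eB\,MJ(M)}{D}+O(B^3),\qquad
\delta P_\parallel=\frac{[\kappa\,eB\,MJ(M)]^2}{2D}+O(B^4), \tag{13}
$$

where $D=1/2G_t+4F(M)+4\kappa M^2J(M)>0$. These formulas contain all orders in $G_t$.

### B. Phase diagram

Set $m_0=0$, so that the transition is sharply defined. At any $\mu$, the quadratic part of $\Omega$ is

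$$
Q=\tfrac12A_sM^2+\tfrac12A_t\xi^2-CM\xi.
$$

With $\lambda_n=\sqrt{2nb_f}$, Eq. (2) gives

$$
\begin{aligned}
A_s&=\frac1{2G_s}-\kappa\sum_fb_f\Big[J(0)+2\sum_{n\ge1}J(\lambda_n)\Big],\\
A_t&=\frac1{2G_t}-\kappa\sum_fb_f\Big[J(0)+2\sum_{n\ge1}(\lambda J)'(\lambda_n)\Big],\\
C&=\kappa\,eB\,J(0).
\end{aligned} \tag{14}
$$

The Polyakov loop shifts only at second order in $(M,\xi)$, so its response does not alter $Q$. At $\mu=0$ the sums are geometric. With $z=b_fs$,

$$
A_s=\frac1{2G_s}-\kappa\sum_f\int_0^\infty\frac{ds}{s^2}\,w\,z\coth z,\qquad
A_t=\frac1{2G_t}+\kappa\sum_f\int_0^\infty\frac{ds}{s^2}\,w\Big(\frac{2z^2}{\sinh^2z}-z\coth z\Big). \tag{15}
$$

The mixing has a closed form. Factor $Z_-=\prod_{j=1}^3(1+e^{i\phi_j}e^{-(E-\mu)/T})$ with $|\mathrm{Re}\,\phi_j|<\pi$, and put $a_j=(\phi_j-i\mu/T)/2\pi$. The thermal part of $J$ is the color average of

$$
2\pi T\sum_l(\omega_l^2+\lambda^2)^{-1/2}-\int d\omega\,(\omega^2+\lambda^2)^{-1/2},\qquad\omega_l=2\pi T(l+\tfrac12+a_j),
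$$

with a common symmetric cutoff. The vacuum part behaves as $\ln(\Lambda_*^2/\lambda^2)$ for $\lambda\to0$, where $\Lambda_*=\sqrt{3/8}\,\Lambda$. Adding them, with $\psi$ the digamma function,

$$
J(0)=2\ln\frac{\Lambda_*}{4\pi T}-\frac13\sum_j\big[\psi(\tfrac12+a_j)+\psi(\tfrac12-a_j)\big]. \tag{16}
$$

In general a Hessian decides only local stability. Here it decides the global minimum.

**Theorem 2.** Let $m_0=\mu=0$, $B>0$ and $0<G_t\le G_s$. An equilibrium state with Polyakov loop $\Phi$ breaks chiral symmetry if and only if, at that $\Phi$,

$$
\alpha\equiv\tfrac12\Big[A_s+A_t-\sqrt{(A_t-A_s)^2+4C^2}\Big]<0. \tag{17}
$$

At frozen $\Phi$, in particular in the NJL model, the transition is always continuous and the broken region grows with $B$.

*Proof.* The number $\alpha$ is the lower eigenvalue of the Hessian. If $\alpha<0$, the origin is not a minimum.

If $\alpha\ge0$, then $Q\ge0$. By Theorem 1, any other minimum lies in the sector $0\le\xi\le M$ up to sign. There Lemma 2(c) gives

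$$
\Omega(M,\xi,\Phi)-\Omega(0,0,\Phi)>Q\ge0.
$$

So the origin is the unique minimum. At frozen $\Phi$ this applies on the boundary $\alpha=0$, so no jump is possible.

Finally, $z\coth z$ increases with $z$ and $z/\sinh z$ decreases. Thus $A_s$ and $A_t$ decrease with $B$, while $C>0$ increases. Hence $\alpha$ decreases with $B$. ∎

A continuous transition therefore occurs at

$$
A_sA_t=C^2, \tag{18}
$$

with $\Phi$ taken from the symmetric phase, where it is independent of $G_t$. Dropping the higher levels reduces Eq. (18) to the condition $2(G_s+G_t)C=1$, the two-flavor form of the result of Ref. [4].

The Polyakov loop or a chemical potential can make the transition first order. The next theorem covers that case too. Let $\mathcal B(G_t)$ be the open set of $(T,\mu)$, $T>0$, where the equilibrium potential lies strictly below that of the symmetric state. Let $T_c(G_s,G_t)$ be its highest temperature at $\mu=0$, within the range of Lemma 1.

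**Theorem 3.** Let $m_0=0$, $B>0$ and $0\le G_t<G_t'$. Then $\mathcal B(G_t)\subset\mathcal B(G_t')$. A boundary point of $\mathcal B(G_t)$ also lies in $\mathcal B(G_t')$, unless an equilibrium state at that point has $\xi=0$ and $J(M)=0$. For $G_t'\le G_s$,

$$
T_c(G_s,G_t)<T_c(G_s,G_t')\le T_c(G_s+G_t',0), \tag{19}
$$

provided these temperatures lie in $(0,0.3\Lambda)$.

*Proof.* Raising $G_t$ never raises $\Omega$ and leaves the symmetric state unchanged. This gives the inclusion.

Now approach a boundary point from inside $\mathcal B(G_t)$. The minima stay bounded, because the quadratic terms dominate at large $(M,\xi)$. A subsequence converges to an equilibrium state whose potential equals the symmetric value. There are three cases.

1. The limit has $\xi\ne0$. Its potential drops strictly when $G_t$ is raised.
2. It has $\xi=0$ and $M\ne0$. If $J(M)\neq0$, Eq. (11) shows that a small $\xi$ lowers the potential.
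3. It is the origin. Nonzero stationary points then accumulate at the origin, so the Hessian is positive semidefinite and singular. Suppose $J(0)\ne0$, so that $C\ne0$. For $G_t>0$ we have $A_sA_t=C^2$ with $A_s>0$, and raising $G_t$ makes the determinant negative. For $G_t=0$ we have $A_s=0$, and the determinant at $G_t'$ is $-C^2<0$.

In each case the point belongs to $\mathcal B(G_t')$. At $\mu=0$ we have $J>0$, so the exception never occurs. Since $\mathcal B(G_t')$ is open, the first inequality in Eq. (19) follows.

For the second, take a minimum at coupling $G_t'$. Integrating Lemma 2(a) from $(M,\xi)$ to $(x,0)$ gives $\Omega_q(M,\xi)\ge\Omega_q(x,0)$. Also

$$
\frac{M^2}{G_s}+\frac{\xi^2}{G_t'}\ge\frac{x^2}{G_s+G_t'}.
$$

So whenever the model $(G_s,G_t')$ is broken, the model $(G_s+G_t',0)$ is broken too. ∎

The replacement $G_s\to G_s+G_t$ of Ref. [4] thus gives only an upper bound, and the weak-field law is different. At $B=0$ we have $A_s=1/2G_s-4F(0)$ and $A_t=1/2G_t+4F(0)$. On a continuous transition line, where $A_s=0$, this gives $A_t=1/2G_s+1/2G_t$. If $dA_s/dT>0$ along the symmetric phase, Eq. (18) yields

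$$
\delta T_c=\frac{2G_sG_t}{G_s+G_t}\,\frac{[\kappa\,eB\,J(0)]^2}{dA_s/dT}+O(B^4). \tag{20}
$$

In the NJL model at $\mu=B=0$,

$$
A_s=\frac1{2G_s}-2\kappa\Lambda^2\ln\frac{64}{27}+T^2,\qquad J(0)=2\ln\frac{e^{\gamma_E}\Lambda_*}{\pi T}.
$$

For the couplings of Ref. [9] with $G_t=G_s/2$, these expressions give $T_c\simeq146$ MeV and $\delta T_c\simeq0.18\,(eB)^2\ \mathrm{GeV}^{-3}$. For a flavor-singlet tensor term, $eB$ in $C$ becomes $b_u-b_d=eB/3$. The shift (20) is then nine times smaller.

There is also an exact statement about the CEP of the NJL model, for couplings at which one exists at $B=0$. The zero-field potential is $\Omega_0=\sigma^2/4G_s+4\int_M^\infty uF(u)\,du$. On solutions of its gap equation,

$$
\Omega_0''=\frac{m_0}{2G_sM}+4\kappa M^2J(M). \tag{21}
$$

At the CEP $\Omega_0''=0$, so $J(M)=-m_0/8\kappa G_sM^3<0$. The weak-field tensor condensate at the CEP is therefore opposite in sign to the one at $\mu=0$.

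For $m_0=0$, the quartic coefficient of $\Omega_0$ is $\kappa J(0)/2$, so the tricritical point has $J(0)=0$. Eliminating $\xi$ adds $-[\kappa\,eB\,MJ(M)]^2/2D$ to the potential. This term has no $M^2$ or $M^4$ part when $J(0)=0$. TSP therefore does not move a nondegenerate tricritical point at order $B^2$.

### C. Anisotropic pressure

#### 1. The phase with broken chiral symmetry

At $\mu=0$, for any $m_0\ge0$, any $B>0$ and $0<G_t\le G_s$,

$$
0\le\delta P_\parallel\le G_t\Big(\frac34\kappa\Lambda\,eB\Big)^2. \tag{22}
$$

The lower bound holds because $\xi=0$ is an allowed configuration. By Eq. (11) it is strict for $m_0>0$, and for $m_0=0$ inside $\mathcal B(G_t)$. For the upper bound, compare the minimum with the state $(M,0,\Phi)$. Lemma 2(b) and Eq. (12) give

$$
\delta P_\parallel\le\frac34\kappa\Lambda\,eB\,\xi-\frac{\xi^2}{4G_t},
$$

and maximizing over $\xi$ gives Eq. (22).

Since $\delta P_\parallel\to0$ as $B\to0$,

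$$
\int_0^B\frac{dB'}{B'}\,\delta(P_\parallel-P_\perp)=\delta P_\parallel(B)\ge0.
$$

TSP thus enhances the anisotropy on logarithmic average over any field range starting at zero. At weak fields the enhancement holds pointwise and at any $\mu$. Equation (13) gives

$$
\delta(P_\parallel-P_\perp)=\frac{[\kappa\,eB\,MJ(M)]^2}D+O(B^4). \tag{23}
$$

#### 2. The deconfined phase with restored chiral symmetry

For $m_0=0$ the symmetric state does not involve $G_t$. In that phase TSP has no effect on $\Phi$, $P_\parallel$ or $P_\perp$.

Suppose this state is the unique equilibrium and is nondegenerate. A small mass adds the source term $-m_0M/2G_s$ to $Q$. Minimizing gives, at any $B$ and $\mu$,

$$
\xi=\frac{m_0C}{2G_s(A_sA_t-C^2)}+O(m_0^3),\qquad
\delta P_\parallel=\frac{m_0^2C^2}{8G_s^2A_s(A_sA_t-C^2)}+O(m_0^4). \tag{24}
$$

The change in the anisotropy is $B\,\partial_B\delta P_\parallel$. The small effect observed in Ref. [9] is thus of order $m_0^2$.

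#### 3. The quarkyonic phase

Equation (24) holds here too, and shows that $\xi$ has the sign of $J(0)$. This function is positive at $\mu=0$. For $T\to0$, Eq. (16) gives

$$
J(0)\to2\ln\frac{\Lambda_*}{2\mu},
$$

independently of $B$, $G_t$ and the Polyakov loop. It is negative for $\mu>\sqrt{3/32}\,\Lambda\simeq345$ MeV. In a stable, cold, restored phase beyond that chemical potential, the polarization is reversed.

The zero is exact at finite $m_0$ as well. Equation (11) holds at every $\mu$. Wherever $J(M)=0$, the $G_t=0$ state therefore solves all gap equations for every $G_t$, with $\xi=0$. As long as it remains the equilibrium, $M$, $\Phi$, $P_\parallel$ and $P_\perp$ are independent of $G_t$.

References [4,9] argue from symmetry that a dynamical mass is accompanied by a tensor condensate. Theorem 1 proves this at $\mu=0$. At finite density it fails on the surface $J(M)=0$.

## IV. SUMMARY AND CONCLUSIONS

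The rise of the chiral transition temperature due to TSP was known analytically in the LLL and numerically at selected parameters. In the chiral limit at $\mu=0$, we have proved it for every magnetic field and every $0<G_t\le G_s$, with all Landau levels and the Polyakov loop. Equation (17) is an exact criterion for symmetry breaking. The LLL formulas for $\xi/\sigma$ and $T_c$ are upper bounds.

For massive quarks, TSP raises the LLL mass at a given Polyakov loop. Where $M$ is small, a weak tensor coupling delays both transitions. At finite density TSP never shrinks the broken region of the chiral limit. Its effect vanishes on a surface across which the condensate changes sign.

These are mean-field results for homogeneous states with the regulator (3). The tensor sector is known to be sensitive to regularization [17], and our curves need not match those of Ref. [9]. Theorems 1 and 2 are limited to $\mu=0$ and $T\le0.3\Lambda$. The finite-density PNJL statements use the saddle assumption of Sec. II and exclude inhomogeneous phases [18]. We have not determined the direction of the CEP shift at the finite fields of Ref. [9].
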